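# Einstein relation and nonlinear response for random walks in a balanced random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random walk in a uniformly elliptic, balanced, i.i.d. environment on $\mathbb Z^d$, $d\ge2$, under an arbitrary bounded i.i.d. perturbation of size $\lambda$. Without any ballisticity assumption, we expand the steady states of the environment process to order $d-1$ in $\lambda$, and the speed to order $d$. The remainder for the speed is $O(|\lambda|^{d+1})$ in odd dimensions and $O(|\lambda|^{d+1}\log(1/|\lambda|))$ in even dimensions, and both bounds are attained. In particular, the Einstein relation holds without a Kalikow-type condition, and the speed need not be analytic at $\lambda=0$.

The proof compares the walk with walks on tori, for which $\lambda$ can be taken complex.

## 1. Introduction

The Einstein relation identifies the mobility of a weakly driven particle with its diffusivity. For reversible motions in random media it was studied by Lebowitz and Rost [LR] and by Gantert, Mathieu and Piatnitski [GMP]. Bou-Rabee and Xu [BX] give a quantitative version. Guo [G] treated nonreversible random walks in random environment. When the original environment is balanced, his argument needs a condition that forces the perturbed walk to be ballistic. He asked whether general perturbations can be handled, and whether the speed is analytic. We address both questions for balanced environments.

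The model is as follows. Let $d\ge2$, let $o$ be the origin, and let $e$ range over the unit vectors of $\mathbb Z^d$. Under a measure $\mathcal P$, with expectation $E$, the variables $\zeta_x=(\omega(x,\cdot),\xi(x,\cdot))$, $x\in\mathbb Z^d$, are i.i.d. and satisfy
$$\omega(x,e)=\omega(x,-e)\ge\kappa>0,\quad \sum_e\omega(x,e)=1,\quad |\xi(x,e)|\le1,\quad\sum_e\xi(x,e)=0 .$$
For $|\lambda|\le\kappa/2$, the walk $(X_n)$ has transition probabilities $\omega^\lambda=\omega+\lambda\xi$. Its quenched law from $x$ is $P^x_{\omega^\lambda}$, and its annealed law from $o$ is $\mathbb P_\lambda$. Its drift at $o$ is $\lambda b$, where $b=\sum_e\xi(o,e)e$.

Let $\theta^x$ be the spatial shift and put $\bar\zeta_n=\theta^{X_n}\zeta$. For $\lambda=0$ this process has an ergodic invariant law $\mathcal Q=\rho\,\mathcal P$ equivalent to $\mathcal P$ [La]. For general $\lambda$, a *steady state* $\mathcal Q_\lambda$ is any weak limit point, as $\delta\downarrow0$, of
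$$\mathcal Q_{\lambda,\delta}=\sum_{n\ge0}\delta(1+\delta)^{-n-1}\,\mathbb P_\lambda(\bar\zeta_n\in\cdot).$$
Steady states exist by compactness. If the law of $\bar\zeta_n$ converges, its limit is the only one.

By [SZ, Z], the speed $v_\lambda=\lim X_n/n$ exists $\mathbb P_\lambda$-a.s. and takes finitely many values. The directional zero–one law ([ZM] for $d=2$, the preprint [O] for $d\ge3$) makes it deterministic, but we do not use this.

Guo's result for this model is the following.

> Under a Kalikow-type condition (K), which forces a speed of order $\lambda$, one has $\mathcal Q_\lambda\Rightarrow\mathcal Q$ and $v_\lambda/\lambda\to\mathcal Qb$ as $\lambda\downarrow0$.

More is known when $\omega$ is deterministic. Under drift assumptions, Sabot [Sa] expanded the speed to second order with error $o(\lambda^{3-\varepsilon})$, and Campos and Ramírez [CR] expanded the steady state to first order. See also [LRSS].

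### 1.1. Results

Let $B_r=\{x\in\mathbb Z^d:|x|<r\}$ and $\mathcal F_r=\sigma(\zeta_x:x\in B_r)$. A bounded function $f$ of $\zeta$ is *local* if it is $\mathcal F_{N_f}$-measurable for some $N_f\ge1$. It is *symmetric* if it is unchanged when $(\zeta_x)_x$ is replaced by $(\zeta_{-x})_x$. Every function of $\zeta_o$ is symmetric. Set
$$\varepsilon_d(\lambda)=\begin{cases}|\lambda|^d,&d\text{ odd},\\ |\lambda|^d\log(1/|\lambda|),&d\text{ even}.\end{cases}$$

**Theorem 1.** *There are linear functionals $\Lambda_0=\mathcal Q,\Lambda_1,\dots,\Lambda_{d-1}$ on local functions such that, for $0<|\lambda|\le\kappa/2$ and every steady state,*
$$\Big|\mathcal Q_\lambda f-\sum_{k=0}^{d-1}\lambda^k\Lambda_kf\Big|\le C\|f\|_\infty|\lambda|^d\log(1/|\lambda|),\qquad C=C(d,\kappa,N_f).$$
*For symmetric $f$ the bound is $C\|f\|_\infty\varepsilon_d(\lambda)$. In particular, $\mathcal Q_\lambda\Rightarrow\mathcal Q$ as $\lambda\to0$.*

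**Theorem 2.** *For $0<|\lambda|\le\kappa/2$, $\mathbb P_\lambda$-almost surely,*
$$\Big|v_\lambda-\sum_{k=1}^{d}\lambda^k\Lambda_{k-1}b\Big|\le C(d,\kappa)\,|\lambda|\,\varepsilon_d(\lambda).\tag{1}$$
*If some $\Lambda_kb$ is nonzero, then $v_\lambda$ is deterministic and nonzero for all small $\lambda\ne0$.*

The bound (1) is optimal in every dimension, even under (K).

**Theorem 3.** *Let $\omega\equiv1/(2d)$ and $\xi(x,e)=(1+z\sigma_x)(e\cdot e_1)/(2d)$, where the $\sigma_x$ are independent fair signs and $z>0$ is a sufficiently small constant. Then the left side of (1) is at least $c|\lambda|\varepsilon_d(\lambda)$ for all small $\lambda\neq0$. Moreover, $v_\lambda$ has no two-sided Taylor expansion of order $d+1$ at $0$.*

**Corollary 4 (Einstein relation).** *For every perturbation, $v_\lambda/\lambda=\mathcal Qb+O(|\lambda|)$. Suppose that $\xi(x,e)=\omega(x,e)\,e\cdot\ell$ with $|\ell|=1$, and let $D=\operatorname{diag}(2\mathcal Q[\omega(o,e_i)])$ be the diffusion matrix. Then*
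$$\Big|\frac{v_\lambda}{\lambda}-D\ell\Big|\le\begin{cases}C\lambda^2\log(1/|\lambda|),&d=2,\\ C\lambda^2,&d\ge3.\end{cases}$$

These results rest on a finite-volume approximation. Call $1,2,4,\dots$ the *dyadic* numbers. For dyadic $n$, let $q_n(\lambda)$ be the $\mathcal P$-expectation of the stationary mean of $f$ for the perturbed walk on the torus of side $n$.

**Theorem 5.** *Let $f$ be local with $\|f\|_\infty\le1$. There are $c_1(d,\kappa)>0$ and a dyadic $n_0(d,N_f)$ with the following properties. For dyadic $n\ge n_0$, the functions $q_n$ and $q_{2n}$ are holomorphic and bounded by $C$ on the complex disc $|\lambda|\le c_1/n$. On this disc,*
$$|q_{2n}(\lambda)-q_n(\lambda)|\le Cn^{-d}.\tag{2}$$
*For real $\lambda$ in this disc, every steady state satisfies*
$$|\mathcal Q_\lambda f-q_n(\lambda)|\le Cn^{-d}.\tag{3}$$

Theorem 1 follows by Cauchy's estimates. The error $n^{-d}$ is a product of two factors $n^{-d/2}$. Any two steady states are that close in $L^2$ on a ball of radius $n$. Also, up to a constant, $f$ is that close to a function which all steady states annihilate.

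Several ingredients come from earlier work.

- We use the large-scale regularity theory of Guo and Tran [GT1, GT2], which follows Armstrong and Lin [AL]. Combining it with Efron–Stein inequalities is standard [GNO, AL, GT2].
- For divergence-form equations, the bias of periodization is known to be of the order of its squared fluctuation [GNO, CJOX].
- The resampling argument of Section 4.2 is a version, on scale $1/|\lambda|$, of Kalikow's one-site argument [Ka].
- The reflection symmetry of Section 5 was exploited for homogenization by Guo, Sprekeler and Tran [GST].
- A nonanalytic response was found in the physics literature for a dilute lattice Lorentz gas [LF].

Section 2 contains the regularity estimates and Section 3 treats the torus. Theorems 5 and 1 are proved in Sections 4 and 5. Section 6 deals with the speed, and Section 7 with the example.

Constants $c,C$ depend only on $d,\kappa,N_f$ and on the integrability exponents in use. The symbol $\mathcal X$ denotes a random variable, at least $1$, with $\|\mathcal X\|_{L^p}\le C_p$ for every $p<\infty$. All of these may change from line to line.

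## 2. Regularity estimates

Write $\nabla_eu(x)=u(x+e)-u(x)$, $|\nabla u|=\max_e|\nabla_eu|$ and $|\nabla^2u|=\max_e|\nabla_eu+\nabla_{-e}u|$. Put
$$Lu=\sum_e\omega(\cdot,e)\nabla_eu,\qquad Vu=\sum_e\xi(\cdot,e)\nabla_eu,\qquad L_\lambda=L+\lambda V.$$
A star denotes the transpose for the bilinear pairing $\langle u,v\rangle=\sum_xu(x)v(x)$. We write $\|\cdot\|_{p,B}$ for the norm of $\ell^p(B)$, and $\|\cdot\|_{L^p}$ for that of $L^p(\mathcal P)$. A function $f$ of the environment is identified with the field $f(x)=f(\theta^x\zeta)$.

In the proofs, the $\zeta_x$ may be any i.i.d. variables of which $(\omega(x,\cdot),\xi(x,\cdot))$ is a function. Until the end of Section 4.1, **$\lambda$ and $\xi$ may be complex**. The scale $r$ is always dyadic and satisfies $|\lambda|r\le c_0$. The small constant $c_0(d,\kappa)$ may be decreased finitely many times.

### 2.1. Known results

Let $\bar B_s$ be $B_s$ together with its neighbors. For $j=1,2$, let $D_j(u,s)=\inf_l\|u-l\|_{\infty,\bar B_s}$, where $l$ ranges over polynomials of degree less than $j$.

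**Harnack inequality** ([KT]; see also [G, Section 4.1]). *Let $\lambda,\xi$ be real, with $|\lambda|\le\kappa/2$, $R\ge4$ and $|\lambda|R\le1$. If $u\ge0$ on $\bar B_R$ and $L_\lambda u=0$ in $B_R$, then $\max_{B_{R/2}}u\le C\min_{B_{R/2}}u$.*

**Large-scale estimates** ([GT1, GT2]; (4) is also restated in [GST]). *There is $\mathcal H=\mathcal H(\omega)\ge1$, with all moments bounded in terms of $d$ and $\kappa$, such that the following holds. If $Lu=0$ in $B_t$ and $1\le s\le t$, then*
$$s^{-j}D_j(u,s)\le C(1+\mathcal H/s)^j\,t^{-j}D_j(u,t),\qquad j=1,2.\tag{4}$$
*Moreover $\rho\le C\mathcal H^{d-1}$, and the kernel of $e^{tL}$ satisfies*
$$p_t(x,o)\le C\mathcal H^{d-1}(1+t)^{-d/2}e^{-c|x|^2/(|x|\vee t)}.\tag{5}$$

Estimate (4) is stated there for $s\ge\mathcal H$. The other case follows because $D_j(u,s)$ increases with $s$.

A superscript $y$ means that $\zeta_y$ has been replaced by an independent copy. The **Efron–Stein inequality** in $L^p$ [BBLM] gives
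$$\|Z-EZ\|_{L^p}^2\le C_p\sum_y\|Z^y-Z\|_{L^p}^2,\qquad p\ge2.\tag{6}$$
Since the environment is balanced,
$$|(L_\lambda^y-L_\lambda)u|\le C\big(|\nabla^2u(y)|+|\lambda||\nabla u(y)|\big)\mathbf 1_{\{y\}}.\tag{7}$$

Suppose that an inequality with a factor $\mathcal X$ holds for all $u$ and otherwise involves only the environment in a ball. We may then replace $\mathcal X$ by its conditional expectation given that ball. In particular, such inequalities hold on any torus in which the ball embeds.

### 2.2. Pointwise estimates

Let $G_s$ be the inverse of $-L$ in $B_s$ with zero boundary values. Since $L|x|^2=1$, we have $G_s1\le4s^2$ and $G_s1(o)\ge s^2$. We first show that, if $|\lambda|s\le1$,
$$\big\|G_s|\nabla u|\big\|_\infty\le Cs\big(D_1(u,s)+s^2\|L_\lambda u\|_{\infty,B_s}\big).\tag{8}$$
Subtract a constant so that $|u|\le M=D_1(u,s)$ on $\bar B_s$. The identity $L|u|^2=2\operatorname{Re}(\bar uLu)+\sum_e\omega(\cdot,e)|\nabla_eu|^2$ and Young's inequality give
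$$c|\nabla u|^2\le L|u|^2+2M|L_\lambda u|+CM^2|\lambda|^2.$$
Apply $G_s$ and use $G_sL|u|^2\le M^2$. The Cauchy–Schwarz inequality then gives (8).

Next, $u_t=u+G_tLu$ is $L$-harmonic in $B_t$. For dyadic $s\le r$ we have, on $\bar B_s$,
$$u=u_r+\sum_{s\le t<r}(u_t-u_{2t})-G_sLu.$$
Here and below, sums over scales are dyadic. Applying (4) to the harmonic terms gives
$$s^{-j}D_j(u,s)\le C(1+\mathcal H/s)^j\Big(r^{-j}D_j(u,r)+\sum_{s\le t\le r}t^{-j}\|G_tLu\|_\infty\Big).\tag{9}$$

**Lemma 6.** *Let $A=r^{-2}D_1(u,r)+\|L_\lambda u\|_{\infty,B_r}$. For dyadic $s\le r$,*
$$D_1(u,s)\le C(s+\mathcal H)rA,\qquad D_2(u,s)\le C\mathcal H^3s^2\log(2r/s)A.$$
*In particular, $|\nabla u(o)|\le C\mathcal HrA$ and $|\nabla^2u(o)|\le C\mathcal H^3\log(2r)A$.*

*Proof.* By (8), $\|G_tLu\|_\infty\le Ct^2A+C|\lambda|tD_1(u,t)$. The first bound is trivial if $\mathcal H>r$. Otherwise let $M$ be the maximum of $D_1(u,s)/s$ over dyadic $s\in[\mathcal H,r]$. Then (9) gives $M\le CrA+Cc_0M$, so $M\le CrA$. Monotonicity covers $s<\mathcal H$.

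It follows that $\|G_tLu\|_\infty\le C\mathcal Ht^2A$. Now (9) with $j=2$ gives the second bound. ∎

For $s\ge1$, put
$$R_s=(s^{-2}-L)^{-1},\qquad k_s(x)=s^{-1/2}(1+|x|)^{1/2-d}e^{-c|x|/s}.$$

**Lemma 7.** *With $\mathcal X_x=C\mathcal H(\theta^x\omega)^d$,*
$$s^{-2}R_s(z,x)+s^{-1}|\nabla R_s(\cdot,x)|(z)\le\mathcal X_z\mathcal X_x\,k_s(z-x).\tag{10}$$
*For $1<p<\infty$ there is $\mathcal X$ such that, for all $1\le s\le r$ and all $g$ supported in $B_r$,*
$$s^{-2}\|R_sg\|_{p,B_{2r}}+s^{-1}\|\nabla R_sg\|_{p,B_{2r}}\le\mathcal X(r/s)^{1/2}\|g\|_p.\tag{11}$$

*Proof.* Integrate (5) against $e^{-t/s^2}dt$. Use the bounds $t/s^2+|x|^2/(|x|\vee t)\ge|x|/s$ and $e^{-t/(2s^2)}\le Cs^{1/2}(1+t)^{-1/4}$. This gives
$$R_s(z,x)\le\mathcal X_x\,s^{1/2}(1+|z-x|)^{3/2-d}e^{-c|z-x|/s}.$$
For the gradient, apply Lemma 6 with $\lambda=0$ in a ball around $z$ of radius about $(|z-x|\wedge s)/4$. If $|z-x|\wedge s<8$, bound the gradient by the values instead. After decreasing $c$, we obtain (10).

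Fix $a>\max(4d,p,p')$, where $p'$ is the conjugate exponent, and let $1/\beta=1-2/a$. Then $\|k_s\|_\beta\le Cs^{-2d/a}$. By the inequalities of Hölder and Young, the kernel in (10) acts on $\ell^p(B_{2r})$ with norm at most
$$C\|\mathcal X_\cdot\|_{a,B_{2r}}^2s^{-2d/a}\le\mathcal X(r/s)^{2d/a}.$$
This proves (11). ∎

For suitable right-hand sides, the logarithm in Lemma 6 can be removed.

**Lemma 8.** *Let $f$ be local with $\|f\|_\infty\le1$. There is $\mathcal X$ with the following property. Suppose that $D_1(u,r)\le r^2$ and $L_\lambda u=f+\eta$ in $B_r$, where $|\eta|\le1$ and $|\eta(x)-\eta(o)|\le|x|/r$. Then*
$$r^{-1}|\nabla u(o)|+|\nabla^2u(o)|\le\mathcal X.$$

*Proof.* 1. We claim that, for all dyadic $s$,
$$\|G_s(f-\mathcal Qf)\|_\infty\le\mathcal Xs^{7/4}.\tag{12}$$
Let $w=R_s(f-\mathcal Qf)$, so that $|w|\le2s^2$ and $|Lw|\le4$. We have
$$w^y-w=R_s^y\big[f^y-f+(L^y-L)w\big].$$
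The bracket is supported in $y+B_{N_f}$. By (7) and Lemma 6, it is bounded by $\mathcal X\log(2s)$. Since $\|k_s\|_2^2\le C/s$, (6) and (10) give
$$\|w(o)-Ew(o)\|_{L^p}\le C_ps^{3/2}\log(2s).$$
Invariance of $\mathcal Q$ gives $E[\rho\,w(o)]=0$. As $\|\rho\|_{L^2}\le C$, the same bound holds for $|Ew(o)|$.

Finally, $f-\mathcal Qf=s^{-2}w-Lw$, so the left side of (12) is at most $C\max_{\bar B_s}|w|$. This has $L^p$ norm at most $C_ps^{3/2+d/p}\log(2s)$. For $p>4d$, divide by $s^{7/4}$ and sum over $s$ to obtain (12).

2\. The gradient bound is contained in Lemma 6. Let $a$ be the slope of an optimal affine function in $D_2(u,1)$, so $|a|\le\mathcal Xr$. By Lemma 6, optimal slopes at the scales $t$ and $2t$ differ by at most $\mathcal Xt\log(2r/t)$. Hence $\tilde u=u-a\cdot x$ satisfies
$$D_1(\tilde u,t)\le\mathcal Xt^2\log(2r/t),\qquad |L_\lambda\tilde u|\le\mathcal X.$$
Write $Lu=f+\eta-\lambda a\cdot b-\lambda V\tilde u$, and put $\mu=\mathcal Qf+\eta(o)-\lambda a\cdot\mathcal Qb$. Then $|\mu|\le\mathcal X$. By (12) for $f$ and $b$, and by (8) for $\tilde u$,
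$$t^{-2}\|G_t(Lu-\mu)\|_\infty\le\mathcal X\big(t^{-1/4}+(t/r)\log(2r/t)\big).$$
The sum over dyadic $t\le r$ is at most $\mathcal X$. Apply (9), with $j=2$ and $s=1$, to $u-\mu|x|^2$. ∎

### 2.3. Estimates in terms of averages

For dyadic $s$ and $x\in s\mathbb Z^d$, define the tent function
$$\eta_{s,x}(y)=s^{-d}\prod_i(1-|y_i-x_i|/s)_+.$$
It has sum $1$, and $\sum_xs^d\eta_{s,x}\equiv1$. Put
$$[w]_r=\max\,(s/r)^{2d+2}|\langle w,\eta_{s,x}\rangle|,$$
where the maximum is over tents supported in $B_r$. Then $[w]_r\le r^{-d}\|w\|_{1,B_r}$.

There are at most $C(r/s)^d$ such tents of scale $s$, and their gradients are at most $s^{-d-1}$. Summing over them gives
$$\big\|[w]_r\big\|_{L^p}\le C\sup_\eta\frac{\|\langle w,\eta\rangle\|_{L^p}}{r^{d+1}\|\nabla\eta\|_\infty},\tag{13}$$
where $\eta\neq0$ is deterministic and supported in $B_r$.

**Lemma 9.** *Let $1<p<\infty$. There is $\mathcal X$ such that, for every function $w$:*

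(a) $\|w\|_{\infty,B_{r/2}}\le\mathcal X\big([w]_r+r^2\|L_\lambda w\|_{\infty,B_r}\big)$;

(b) $r^{-d/p}\|w\|_{p,B_{r/2}}\le\mathcal X\big([w]_r+r^2\|L^*_\lambda w\|_{\infty,B_{r-1}}\big)$.

*Proof.* In either case, let $A$ be the expression in parentheses, and let $\Psi(t)$ be the left side with $B_t$ in place of $B_{r/2}$. For $r/2\le t<t'\le r$, put $\vartheta=(t'-t)/r$ and $\gamma=\vartheta/\mathcal Y$. Here $\mathcal Y$ is a large multiple of the variables $\mathcal X$ appearing below, and does not depend on $t,t'$. It suffices to show
$$\Psi(t)\le\tfrac12\Psi(t')+\gamma^{-C}A.\tag{14}$$
Indeed, we can then iterate along $t_k=r(1-\beta^k/2)$, where $\beta<1$ and $\beta^C>1/2$.

If $\gamma^8r<1$, then (14) follows by using the tents of scale $1$, which are point masses. Otherwise choose a dyadic $s'\in(\gamma^8r/2,\gamma^8r]$.

(a) Let $y\in B_t$, and apply Lemma 6 in a ball around $y$ of dyadic radius in $(\vartheta r/4,\vartheta r/2]$. We have $\max_{y\in B_r}\mathcal H(\theta^y\omega)\le\mathcal Xr^{1/2}\le\mathcal X\gamma^4r$. So the oscillation of $w$ within distance $Cs'$ of $y$ is at most
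$$\mathcal X\gamma^4\vartheta^{-1}(\Psi(t')+A)\le\tfrac12(\Psi(t')+A).$$
Comparing $w(y)$ with a nearby tent average of scale $s'$ gives (14).

(b) Let $g$ be supported in $B_t$ with $\|g\|_{p'}=1$. Put $s=\gamma^4r$ and $u=R_sg$. By (11),
$$\|u\|_{p',B_{2r}}\le\mathcal X\gamma^6r^2,\qquad\|\nabla u\|_{p',B_{2r}}\le\mathcal X\gamma^2r.$$
Take a cutoff $0\le\chi\le1$, equal to $1$ on $B_t$ and supported in $B_{(t+t')/2}$, with $|\nabla^j\chi|\le C(\vartheta r)^{-j}$ for $j=1,2$. Then
$$g=\varphi-L_\lambda(\chi u)+\mathcal E,\qquad\varphi=s^{-2}\chi u,$$
where
$$\mathcal E=\lambda\chi Vu+uL_\lambda\chi+\sum_e\omega^\lambda(\cdot,e)\nabla_e\chi\nabla_eu.$$
We have $|\mathcal E|\le C(\vartheta r)^{-1}|\nabla u|+C(\vartheta r)^{-2}|u|$, so $\|\mathcal E\|_{p'}\le\mathcal X\gamma\le1/4$.

Let $I\varphi=(s')^d\sum_x\langle\varphi,\eta_{s',x}\rangle\eta_{s',x}$. The operator $I$ averages over distances at most $Cs'$, with weights at most $(s')^{-d}$. Hence
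$$\|\varphi-I\varphi\|_{p'}\le Cs'\|\nabla\varphi\|_{p'}\le\mathcal X\gamma\le1/4.$$
The functions $\varphi$, $I\varphi$ and $\mathcal E$ are supported in $B_{t'}$. Therefore
$$|\langle w,g\rangle|\le\tfrac12\|w\|_{p,B_{t'}}+(r/s')^{2d+2}[w]_r\|\varphi\|_1+\|L^*_\lambda w\|_{\infty,B_{r-1}}\|\chi u\|_1.$$
By Hölder's inequality, the last two terms are at most $r^{d/p}\gamma^{-C}A$. Taking the supremum over $g$ gives (14). ∎

## 3. Periodic environments

Let $n$ be dyadic with $|\lambda|n\le c_0$. Identify the torus $\mathbb T_n$ with $[-n/2,n/2)^d\cap\mathbb Z^d$, and extend the environment periodically from this cube. Fix a local $f$ with $\|f\|_\infty\le1$, and assume $n\ge64N_f$.

**Lemma 10.** *For every $g:\mathbb T_n\to\mathbb C$ there is a unique pair, consisting of a number $q$ and a function $\phi$ with zero sum, such that $q-L_\lambda\phi=g$. It satisfies $|q|+n^{-2}\|\phi\|_\infty\le C\|g\|_\infty$.*

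*Proof.* By dimension counting, it suffices to prove the estimate. Multiplying by a phase, assume $q\ge0$. Lift all functions to $\mathbb Z^d$, and put $R=2dn$ and $\tilde g=g+\lambda V\phi$. Thus $L\phi=q-\tilde g$. Let $A$ be the maximum of $\|G_R|\tilde g|\|_\infty$ over all choices of the center of the ball. By (8),
$$A\le Cn^2\|g\|_\infty+Cc_0(\|\phi\|_\infty+n^2q).$$
Center the ball at a maximum point of $\operatorname{Re}\phi$. At that point, $0\ge\operatorname{Re}G_RL\phi\ge qR^2-A$. Hence $n^2q\le A$, and the harmonic function $\phi+G_RL\phi$ differs from $\phi$ by at most $CA$.

The concentric ball of radius $R/2$ contains a period. Harnack's inequality therefore gives
$$\operatorname{osc}\operatorname{Re}\phi\le(1-c)\operatorname{osc}\operatorname{Re}\phi+CA,$$
and the same holds for $\operatorname{Im}\phi$. So $\|\phi\|_\infty+n^2q\le CA$. For small $c_0$, the estimate follows. ∎

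Write $q=\pi g=n^{-d}\langle m,g\rangle$ and $\phi=Sg$. These objects are holomorphic in $\lambda$. We have $L_\lambda^*m=0$ and $\sum m=n^d$. Thus $q_n(\lambda)=E\pi f=E[m(o)f]$ is the holomorphic extension in Theorem 5. Translation invariance on the torus gives $Em(x)=1$ and $E\,Sf(x)=0$.

For $\eta:\mathbb T_n\to\mathbb C$, duality gives $\|m\|_1\le Cn^d$ and $\|S^*\eta\|_1\le Cn^{d+2}\|\eta\|_\infty$. Also, $L_\lambda^*S^*\eta=n^{-d}\sum\eta-\eta$. Applying Lemma 9(b) in boundedly many balls, we get
$$\|m\|_p\le\mathcal Xn^{d/p},\qquad\|S^*\eta\|_p\le\mathcal Xn^{2+d/p}\|\eta\|_\infty.\tag{15}$$

**Lemma 11.** *For $p\ge2$ and deterministic $\eta$,*
$$\begin{aligned}\|\pi f-q_n\|_{L^p}&\le Cn^{-d/2},\\ \|\langle Sf,\eta\rangle\|_{L^p}&\le Cn^{2+d/2}\|\eta\|_\infty,\\ \|\langle m-1,\eta\rangle\|_{L^p}&\le Cn^{1+d/2}\|\nabla\eta\|_\infty.\end{aligned}$$

*Proof.* For the first two bounds take $g=f$. For the third take $g=\eta$, normalized so that $\eta(o)=0$ and $n\|\nabla\eta\|_\infty=1$. Put
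$$\Xi_y=g^y-g+(L_\lambda^y-L_\lambda)Sg.$$
This function is supported in $y+B_{N_f}$. Since $L_\lambda Sg=\pi g-g$, Lemma 10 allows us to apply Lemma 8 in $y+B_{n/4}$, after division by a constant. With (7), this gives $|\Xi_y|\le\mathcal X$. Subtracting the equations in the two environments yields
$$(\pi g)^y-\pi g=n^{-d}\langle m^y,\Xi_y\rangle,\qquad\langle(Sg)^y-Sg,\eta\rangle=\langle(S^*\eta)^y,\Xi_y\rangle.$$
By (15) and Hölder's inequality,
$$\sum_x\|m(x)\|^2_{L^{2p}}\le Cn^d,\qquad \sum_x\|S^*\eta(x)\|^2_{L^{2p}}\le Cn^{d+4}\|\eta\|_\infty^2.$$
Resampling preserves laws, so (6) gives all three bounds. ∎

We now patch periodic solutions together in the original environment.

**Lemma 12.** *There is a bounded $\mathcal F_{dn}$-measurable $\Phi$ such that $F=f-q_n+L_\lambda\Phi(o)$ satisfies $\|F\|_{L^4}\le Cn^{-d/2}$.*

*Proof.* Let $(q^{(z)},\phi^{(z)})$ be the pair of Lemma 10 for $g=f$, in the environment periodized from $z+\mathbb T_n$. Take $\chi\ge0$ supported in $B_{n/32}$, with sum $1$ and $|\nabla^j\chi|\le Cn^{-d-j}$ for $j=0,1,2$. The field
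$$\Phi(x)=\sum_z\chi(x-z)\phi^{(z)}(x)$$
is stationary, and $\Phi(o)$ is bounded and $\mathcal F_{dn}$-measurable.

Put $w_z=\phi^{(z)}-\phi^{(o)}$. Since $\sum_z\nabla_e\chi(-z)=0$,
$$F=\sum_z\chi(-z)(q^{(z)}-q_n)+\sum_{z,e}\omega^\lambda(o,e)\nabla_e\chi(-z)\,w_z(e).$$
Because $\omega$ is balanced, $|\sum_e\omega^\lambda(o,e)\nabla_e\chi(-z)|\le Cn^{-d-2}$. Hence
$$|F|\le Cn^{-d}\sum_{|z|\le n/16}\big(|q^{(z)}-q_n|+n^{-2}|w_z(o)|+n^{-1}|\nabla w_z(o)|\big).$$

For these $z$, we have $L_\lambda w_z=q^{(z)}-q^{(o)}$ in $B_{n/4}$. By Lemma 11, this constant is $O(n^{-d/2})$ in every $L^p$. By Lemma 11 and (13), $[w_z]_{n/4}$ is $O(n^{2-d/2})$ in every $L^p$. Lemma 9(a) gives the same order for $\|w_z\|_{\infty,B_{n/8}}$. Lemma 6 then gives it for $n|\nabla w_z(o)|$. ∎

## 4. Proof of Theorem 5

### 4.1. Local steady states

A *local steady state at scale $r$* is a family $(h(x))_{x\in B_r}$ of $\mathcal F_r$-measurable, square-integrable complex variables with the following properties.

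- **(H1)** $L_\lambda^*h=0$ in $B_{r-1}$.
- **(H2)** $Eh(o)=1$, and $E[h(x)F(x)]=E[h(o)F]$ for all $x\in B_{r/2}$ and bounded $\mathcal F_{r/2}$-measurable $F$.
- **(H3)** $\|\langle h-1,\eta\rangle\|_{L^2}\le C_*r^{1+d/2}\|\nabla\eta\|_\infty$ for all deterministic $\eta$ supported in $B_r$.

In every application, $C_*$ depends only on $d$ and $\kappa$.

**Proposition 13.** *Let $\|f\|_\infty\le1$ and $r\ge512dN_f$. Any two local steady states $h,\tilde h$ at scale $r$ satisfy*
$$|E[h(o)f]-E[\tilde h(o)f]|\le CC_*r^{-d}.$$

*Proof.* Take $\Phi$ and $F$ from Lemma 12, with $r/(8d)<n\le r/(4d)$. By (H2) and then (H1),
$$E\Big[h(o)\sum_e\omega^\lambda(o,e)\Phi(e)\Big]=E\Big[\sum_eh(-e)\omega^\lambda(-e,e)\Phi(o)\Big]=E[h(o)\Phi(o)].$$
Thus $E[h(o)L_\lambda\Phi(o)]=0$, and likewise for $\tilde h$. With $w=h-\tilde h$, it follows that
$$E[w(o)f]=E[w(o)F]=\frac1{|B_{r/2}|}E\sum_{x\in B_{r/2}}w(x)F(x).$$
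By Lemma 9(b) with $p=2$ and Hölder's inequality, the modulus is at most
$$C\|\mathcal X\|_{L^4}\,\big\|[w]_r\big\|_{L^2}\,\|F\|_{L^4}.$$
By (H3) and (13), $\|[w]_r\|_{L^2}\le CC_*r^{-d/2}$. By Lemma 12, $\|F\|_{L^4}\le Cr^{-d/2}$. ∎

For the torus of side $2r$ or $4r$, the field $h=E[m\mid\mathcal F_r]$ is a local steady state. Properties (H1) and (H2) are inherited from $m$, and (H3) follows from Lemma 11. Proposition 13 with $r=n/2$ therefore proves (2).

### 4.2. The whole lattice

Now let $\lambda$ and $\xi$ be real. Put
$$\Gamma=(\delta-L_\lambda)^{-1},\qquad m_\delta(x)=\delta\sum_z\Gamma(z,x).$$
For fixed $\delta>0$, this is a bounded, positive, stationary field. We have $L_\lambda^*m_\delta=\delta(m_\delta-1)$, and translation invariance gives $\mathcal Q_{\lambda,\delta}=m_\delta(o)\mathcal P$. The weight $W$ below is needed only in Section 6.

**Proposition 14.** *Let $W\in[0,1]$ be a function of $(\zeta_x)_{x\notin B_{2r}}$. Suppose that $E[Wm_\delta(x)]\to a>0$ as $\delta\downarrow0$, for all $x\in B_{6r}$. Then $h_\delta=a^{-1}E[Wm_\delta\mid\mathcal F_r]$ stays bounded on $B_r$. Each of its weak $L^2$ limit points satisfies (H1) and (H3), with $C_*=C(d,\kappa)$.*

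*Proof.* Throughout, $\delta$ is small in terms of $r$ and $W$.

1\. Let $0\le\eta\le1$ be supported in $B_r$, and put $u=\Gamma\eta$ and $M=\sup u\le1/\delta$. We claim that
$$M-C_1r^2\le u\le M\quad\text{on }B_{8r}.\tag{16}$$
By the strong Markov property, $M$ is attained in $B_r$. We have $|L_\lambda u|\le1$, and $L_\lambda|x|^2\in[1/2,3/2]$ in $B_{16r}$. So $M-u$ is within $Cr^2$ of the nonnegative $L_\lambda$-harmonic function in $B_{16r}$ with the same boundary values. Harnack's inequality gives (16).

2\. Suppose that $\zeta'=\zeta$ outside $B_r$, and let primes refer to $\zeta'$. We claim that
$$\sum_{B_r}m_\delta\le C\sum_{B_{3r}}m'_\delta.\tag{17}$$
Take $u=\Gamma\mathbf 1_{B_r}$ and $\psi(x)=M+C_1(4r^2-|x|^2)$. Let $w=\max(u,\psi)$ on $B_{8r}$ and $w=u$ elsewhere. By (16), $w=\psi$ on $B_{2r}$ and $w=u$ outside $B_{3r}$.

At a point of $B_{3r}$ where $w=\psi$, we have $(\delta-L'_\lambda)w\le(\delta-L'_\lambda)\psi\le C$. Every other point lies outside $B_{2r}$ and has $w=u$. There, $(\delta-L'_\lambda)w\le(\delta-L_\lambda)u=0$. Thus $u\le w\le C\Gamma'\mathbf 1_{B_{3r}}$. Summing over $\mathbb Z^d$ gives (17).

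3\. Put $H=a^{-1}E[Wm_\delta\mid\mathcal F_{2r}]$. Apply (17) at scale $2r$, with $\zeta'$ resampled independently in $B_{2r}$. Multiply by $W$, and integrate over the new variables and those outside $B_{2r}$. This gives
$$\|H\|_{1,B_{2r}}\le Ca^{-1}\sum_{B_{6r}}E[Wm_\delta]\le Cr^d.$$
In particular, $h_\delta$ is bounded. Moreover, $L^*_\lambda H=\delta(H-a^{-1}EW)$ tends to zero uniformly in $B_{2r-1}$, which gives (H1) in the limit. Lemma 9(b) gives $\|H\|_{4,B_r}\le\mathcal Xr^{d/4}$, and hence
$$\sum_{y\in B_r}\|H(y)\|_{L^4}^2\le Cr^d.\tag{18}$$

4\. Let $\eta$ be real and supported in $B_r$, with $r\|\nabla\eta\|_\infty\le1$. Put $u=\Gamma\eta$. For $y\in B_r$, the resolvent identity gives
$$\langle m_\delta^y-m_\delta,\eta\rangle=m_\delta^y(y)\,(L_\lambda^y-L_\lambda)u(y).$$
By (16), applied to the positive and negative parts of $\eta$, the oscillation of $u$ on $B_{8r}$ is at most $Cr^2$. So, for $\delta\le r^{-3}$, the function $L_\lambda u=\delta u-\eta$ is bounded by $C$ and is $C/r$-Lipschitz there.

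Lemma 8 with $f=0$, applied in $y+B_r$, and (7) now give $|(L_\lambda^y-L_\lambda)u(y)|\le\mathcal X$. We may take this $\mathcal X$ to be $\mathcal F_{2r}$-measurable. Put $Z=\langle h_\delta,\eta\rangle$. Integrating first over the variables outside $B_{2r}$, we obtain
$$\|Z^y-Z\|_{L^2}\le\|\mathcal XH^y(y)\|_{L^2}\le C\|H(y)\|_{L^4}.$$
By (6) and (18), $\operatorname{Var}Z\le Cr^d$. Since $EZ\to\langle1,\eta\rangle$, every weak limit satisfies (H3). ∎

*Proof of (3).* Take $W=1$ and $r=n/2$. Let $h$ be a weak limit point of $h_\delta$ along the sequence defining $\mathcal Q_\lambda$. Stationarity of $m_\delta$ gives (H2), so $h$ is a local steady state. Testing against continuous functions shows that $h(o)$ is the density of $\mathcal Q_\lambda$ on $\mathcal F_r$. Proposition 13 compares it with the torus of side $n$. This completes the proof of Theorem 5. ∎

## 5. Proof of Theorem 1

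Assume $\|f\|_\infty\le1$.

1\. Write $\Delta_n=q_{2n}-q_n=\sum_k\Delta_{n,k}\lambda^k$. By (2) and Cauchy's estimates,
$$|\Delta_{n,k}|\le Cn^{-d}(n/c_1)^k\qquad\text{for all }k\ge0.\tag{19}$$
For $k<d$, this is summable over dyadic $n$. We can therefore define
$$\Lambda_kf=\lim_{n\to\infty}q_n^{(k)}(0)/k!,\qquad0\le k<d.$$
These numbers are linear in $f$ and bounded by $C$. By the ergodic theorem, $\mathcal Q$ is the steady state at $\lambda=0$. So (3) gives $\Lambda_0=\mathcal Q$.

We may assume $|\lambda|n_0\le c_1/2$, since otherwise the bounds are trivial. Let $N$ be the largest dyadic number with $|\lambda|N\le c_1/2$, and write $q_N=q_{n_0}+\sum_{n_0\le n<N}\Delta_n$. By (19),
$$\sum_{n\ge N}\sum_{k<d}|\Delta_{n,k}\lambda^k|+\sum_{n_0\le n<N}\sum_{k>d}|\Delta_{n,k}\lambda^k|\le C|\lambda|^d.$$
Consequently,
$$q_N(\lambda)=\sum_{k<d}\lambda^k\Lambda_kf+\lambda^d\sum_{n_0\le n<N}\Delta_{n,d}+O(|\lambda|^d).\tag{20}$$
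The last sum has $O(\log(1/|\lambda|))$ bounded terms. Together with (3), this proves the first bound. Weak convergence follows because continuous local functions are dense among continuous functions.

2\. It remains to bound the last sum in (20) when $d$ is odd and $f$ is symmetric. Split $\xi=\xi^++\xi^-$ into its even and odd parts in $e$. Define $q_n(t,\lambda)$ and $\Delta_n(t,\lambda)$ using the environment $\omega+t\xi^++\lambda\xi^-$. By Lemma 10, they are jointly holomorphic near the origin.

Replacing $(\zeta_x)$ by $(\zeta_{-x})$ preserves both the law on the torus and $f$. Combined with the change of variable $x\mapsto-x$, it turns the operator with parameters $(t,\lambda)$ into the one with parameters $(t,-\lambda)$. Hence, in every dimension,
$$q_n(t,\lambda)=q_n(t,-\lambda).\tag{21}$$

For real $|t|\le\kappa/2$, the environment $\omega+t\xi^+$ is balanced with ellipticity constant $\kappa/2$. So (2) gives $|\Delta_n(t,\lambda)|\le Cn^{-d}$ for such $t$ and complex $|\lambda|\le c/n$.

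Let $V^+$ be the operator $V$ built from $\xi^+$. Expanding the equation of Lemma 10 in $t$ gives
$$\partial_t^kq_n=k!\,E\big[\pi((V^+S)^kf)\big].$$
Since $|V^+\phi|\le C|\nabla^2\phi|$, Lemmas 6 and 10 bound the norm of $V^+S$ on $\ell^\infty$ by $\log n$ times a maximum of $n^d$ variables of type $\mathcal X$. Thus $|\partial_t^k\Delta_n|\le C_kn$ for every $k$.

On the fixed interval $|t|\le\kappa/2$, use the interpolation inequality
$$\|F^{(j)}\|_\infty\le C\big(\|F\|_\infty+\|F\|_\infty^{1-j/k}\|F^{(k)}\|_\infty^{j/k}\big)$$
with $k=2d(d+1)$. It gives $|\partial_t^j\Delta_n|\le Cn^{1/2-d}$ for $j\le d$. By Cauchy's estimates in $\lambda$, the coefficient of $t^j\lambda^{d-j}$ in $\Delta_n$ is $O(n^{1/2-j})$. For $j=0$ it vanishes, by (21) and the oddness of $d$. Setting $t=\lambda$, we obtain $|\Delta_{n,d}|\le Cn^{-1/2}$, which is summable over dyadic $n$. ∎

## 6. The expansion of the speed and the Einstein relation

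*Proof of Theorem 2.* We may take $\lambda$ small. Let $N$ be as in Section 5 and put $r=N/2$. Let $v$ be such that the event $A=\{\lim X_n/n=v\}$ has probability $a>0$. We construct a local steady state $h$ at scale $r$ with $v=\lambda E[h(o)b]$. Since $b$ is symmetric, (1) then follows from Proposition 13 and the estimates on $q_N$ in Section 5.

1\. Put $\alpha(x)=P^x_{\omega^\lambda}(A)$ and $W=E[\alpha(o)\mid\zeta_x,\ x\notin B_{2r}]$. We claim that
$$E\big[m_\delta(x)|W-\alpha(x)|\big]\to0,\qquad x\in B_{6r}.\tag{22}$$
This is trivial if $a=1$. Otherwise some nonzero speed has positive probability, so by ergodicity the walk is transient in almost every environment. Then
$$\alpha(y)=\frac{\sum_e\omega^\lambda(y,e)P^{y+e}_{\omega^\lambda}(A,\ X\text{ never visits }y)}{\sum_e\omega^\lambda(y,e)P^{y+e}_{\omega^\lambda}(X\text{ never visits }y)}.$$
The probabilities on the right do not involve $\zeta_y$. Changing $\zeta_y$ therefore preserves transience and changes $\alpha(y)$ by a bounded factor. By ellipticity, the values of $\alpha$ at neighboring sites are comparable. The same statements hold for $1-\alpha$.

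It follows that $W\le C_r\alpha(x)$ and $1-W\le C_r(1-\alpha(x))$ on $B_{6r}$. Hence
$$|W-\alpha(x)|\le C_r\min(\alpha(x),1-\alpha(x)).$$
Martingale convergence gives $\alpha(X_n)\to\mathbf 1_A$, so $\mathcal Q_{\lambda,\delta}[\min(\alpha,1-\alpha)]\to0$. This proves (22).

2\. For bounded $F$, the Markov property gives
$$E[m_\delta(o)\alpha(o)F]=\sum_n\delta(1+\delta)^{-n-1}\mathbb E_\lambda[F(\bar\zeta_n);A].$$
For $F=1$, this equals $a$. For $F=\lambda b$, it tends to $av$, because $X_n-\lambda\sum_{i<n}b(\bar\zeta_i)$ is a martingale with bounded increments.

By (22), Proposition 14 applies to $W$. Any resulting limit $h$ is also a weak $L^1$ limit of $a^{-1}E[m_\delta\alpha\mid\mathcal F_r]$. Since $m_\delta\alpha$ is stationary, $h$ satisfies (H2). Also $\lambda E[h(o)b]=v$, so (1) is proved.

3\. Suppose some $\Lambda_kb\ne0$. For small $\lambda\neq0$, (1) shows that some coordinate of $v_\lambda$ is almost surely nonzero, with a deterministic sign. The walk is then almost surely transient in that direction, and the renewal structure of [SZ] makes the speed deterministic. ∎

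*Proof of Corollary 4.* The first assertion follows from (1). If $\xi(x,e)=\omega(x,e)e\cdot\ell$, then $\mathcal Qb=D\ell$ and $\xi^+=0$. By (21), $\Lambda_1b=0$. Now apply (1). ∎

**Remark 15.** Let $\omega\equiv1/(2d)$, and let $f$ be a function of $\zeta_o$. At $\lambda=0$, $S$ is convolution with a kernel $s$ that has the symmetries of the lattice. Since $\sum_e\xi(o,e)=0$,
$$q_n'(0)=E[\pi(VSf)]=\sum_e\operatorname{Cov}(\xi(o,e),f)\,(s(e)-s(o))=0.$$
Thus $|v_\lambda-\lambda Eb|\le C|\lambda|^3$ for $d\ge3$, with an extra factor $\log(1/|\lambda|)$ for $d=2$.

The constant does not depend on the law of $\xi$. So an i.i.d. $\epsilon$-perturbation of simple random walk is ballistic once its mean drift exceeds $C\epsilon^3$, or $C\epsilon^3\log(1/\epsilon)$ when $d=2$. Sznitman [Sz] requires $\epsilon^{5/2-\eta}$ for $d=3$ and $\epsilon^{3-\eta}$ for $d\ge4$. He also obtains condition (T$'$), which we do not claim.

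## 7. Proof of Theorem 3

Fix a small $\lambda>0$, let $N$ be as in Section 5, and put $r=N/2$. Take $f=\sigma_o$. We show that the remainder in Theorem 1 is holomorphic in $z$, with the same bound for complex $z$. We then compute its derivative at $z=0$.

1\. Put $\partial u(x)=(u(x+e_1)-u(x-e_1))/(2d)$ and $\bar L=L+\lambda\partial$. Then $L_\lambda=\bar L+z\lambda\sigma\partial$. The convolution operator $K=\lambda\partial(\delta-\bar L)^{-1}$ has a summable kernel and the symbol
$$\hat K(k)=\frac{i\lambda\sin k_1}{d\delta+\mathsf e(k)-i\lambda\sin k_1},\qquad\mathsf e(k)=\sum_j(1-\cos k_j).$$
Since $|\hat K|\le1$, both $K$ and $K^*$ are contractions on $\ell^2$ and on stationary square-integrable fields.

For real $z$, the equation for $m_\delta$ reads $m_\delta=1+zK^*(\sigma m_\delta)$. The series $\sum_j(zK^*\sigma)^j1$ therefore extends $m_\delta$ holomorphically to $|z|\le1/2$. The extension is stationary and satisfies
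$$\|m_\delta(o)\|_{L^2}\le2,\qquad Em_\delta(o)=1,\qquad L_\lambda^*m_\delta=\delta(m_\delta-1).$$

2\. We verify (H3) for complex $z$. Split $K=\int_0^\infty\lambda\partial e^{t(\bar L-\delta)}dt$ at $t=\lambda^{-2}$.

The number of jumps in direction $e_1$ by time $t$ is Poisson with mean at least $ct$. Comparing this law with its shift gives $\|\partial e^{t\bar L}\|_{\ell^\infty\to\ell^\infty}\le Ct^{-1/2}$. So the first part has norm at most $C$ on $\ell^\infty$. The symbol of the second part is bounded by $e^{-c|k|^2/\lambda^2}$. It therefore maps $\ell^2$ to $\ell^\infty$ with norm at most $C\lambda^{d/2}$.

Thus $K$ is bounded, uniformly in $\lambda$ and $\delta$, for the norm $\|\cdot\|_\infty+\lambda^{d/2}\|\cdot\|_2$. Consequently there is $z_0(d)\in(0,1/2)$ such that, for $|z|\le z_0$ and $\eta$ supported in $B_r$,
$$\|K(1-z\sigma K)^{-1}\eta\|_\infty\le C\|\eta\|_\infty.$$
We also have
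$$\langle m^y_\delta-m_\delta,\eta\rangle=z(\sigma_y^y-\sigma_y)\,m_\delta^y(y)\,\big(K(1-z\sigma K)^{-1}\eta\big)(y).$$
For $z$ near $0$ this is the resolvent identity, and it extends to $|z|\le z_0$ by analyticity. By (6), $E[m_\delta\mid\mathcal F_r]$ satisfies (H3). Its weak limit points as $\delta\downarrow0$ are therefore local steady states.

3\. By Montel's theorem, $E[m_\delta(o)\sigma_o]$ converges along a subsequence to a holomorphic function $J(z)$. Put
$$\mathcal R(z)=J(z)-\sum_{k<d}\lambda^k\Lambda_k(z),$$
where $\Lambda_k(z)$ denotes $\Lambda_k\sigma_o$ for the parameter $z$. The estimates on $q_n$ in Section 5 hold uniformly for complex $\xi$. In particular, each $\Lambda_k(z)$ is holomorphic. By those estimates, step 2 and Proposition 13,
$$|\mathcal R(z)|\le C\varepsilon_d(\lambda),\qquad|z|\le z_0.\tag{23}$$
At $z=0$ the walk does not depend on $\sigma$, so $\mathcal R(0)=0$.

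4\. Let $\mathbf E$ denote the average over $k\in[-\pi,\pi]^d$, and put $T=|\sin k_1|/\mathsf e(k)$. Then
$$J'(0)=\lim_{\delta\downarrow0}K(o,o)=-\mathbf E\frac{\lambda^2T^2}{1+\lambda^2T^2}.$$
Near $k=0$ we have $T\asymp|k_1|/|k|^2$, and elsewhere $T$ is bounded. So $\{T>t\}$ has measure $\asymp t^{-d}$ for large $t$. With $j=\lceil d/2\rceil$, it follows that $\mathbf ET^{2l}<\infty$ for $l<j$, and
$$J'(0)=\sum_{l=1}^{j-1}(-1)^l\lambda^{2l}\,\mathbf ET^{2l}+(-1)^j\,\mathbf E\psi(\lambda T),\qquad\psi(x)=\frac{x^{2j}}{1+x^2}.$$
Since $\psi$ is increasing, the tail estimate gives
$$\mathbf E\psi(\lambda T)\asymp\lambda^d\int_\lambda^\infty\psi'(x)x^{-d}dx\asymp\varepsilon_d(\lambda).$$

Thus $\mathcal R'(0)$ is the sum of $(-1)^j\mathbf E\psi(\lambda T)$ and a fixed polynomial in $\lambda$ of degree less than $d$. By (23) and Cauchy's estimate, this polynomial is $O(\varepsilon_d(\lambda))$, so it vanishes. Using (23) once more,
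$$|\mathcal R(z)|\ge(c|z|-C|z|^2)\,\varepsilon_d(\lambda),\qquad|z|\le z_0/2.$$

5\. Fix a small real $z>0$. We have $b=(1+z\sigma_o)e_1/d$ and $\Lambda_0b\ne0$. By Theorem 2, the speed is deterministic for small $\lambda$, and so
$$v_\lambda=\lambda\lim_{\delta\downarrow0}\mathcal Q_{\lambda,\delta}b=\lambda(1+zJ(z))e_1/d.$$
The left side of (1) therefore equals $\lambda z|\mathcal R(z)|/d$, which is at least $c\lambda\varepsilon_d(\lambda)$. Reflection gives $v_{-\lambda}=-v_\lambda$, and the polynomial in (1) is odd by (21). This covers $\lambda<0$.

For even $d$, the logarithm excludes a Taylor expansion of order $d+1$, even a one-sided one. For odd $d$, oddness of $v_\lambda$ would force the coefficient of $\lambda^{d+1}$ in a two-sided expansion to vanish. This contradicts the lower bound. ∎

## 8. Questions

1. In odd dimensions, can the logarithm in Theorem 1 be removed for nonsymmetric $f$?
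2. Does the Einstein relation hold without uniform ellipticity? This question from [G] is not addressed here.
3. When $\mathcal Qb\ne0$, can the expansion (1) be differentiated term by term?
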